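# Information Cohomology in All Degrees and the Benefit of Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudot and Bennequin showed that Shannon entropy generates the first cohomology of a complex built from conditioning. They asked for the higher cohomology and conjectured that polylogarithms supply new classes. We compute this cohomology in every degree, with Borel coefficients, for the two basic families of information structures. For all random variables on $n$ points, the cohomology in degree $k\ge2$ vanishes unless $k=n-1$, where it is infinite-dimensional. Hence no formula valid for arbitrary random variables, polylogarithmic or otherwise, defines a higher class. For variables whose jointly observable subsets form a simplicial complex, we express the cohomology through that of the complex and its links. Whenever a group of positive degree is finite-dimensional, its classes are weighted multivariate mutual informations. The proof involves higher-degree analogues of the functional equation by which Jiao, Courtade, Venkat, and Weissman characterized logarithmic loss.

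## I. Introduction

The chain rule for entropy is the first of an infinite sequence of functional equations, all built from one operation. Let $\Omega$ be a finite set. We identify a random variable $X$ with the partition it induces on $\Omega$, and its alphabet with the set of blocks. Write $XY$ for the joint variable, $\mathbf 1$ for the constant variable, and $Y\preceq X$ when $Y$ is a function of $X$.

**Definition 1 (Conditioning).** Fix $\alpha>0$. Let $F_\alpha(X)$ be the space of real Borel functions of the law of $X$. For $Y\preceq X$, regard $F_\alpha(Y)$ as a subspace of $F_\alpha(X)$, and for $f\in F_\alpha(X)$ put
$$
(Y.f)(P)=\sum_{y:\,P_Y(y)>0}P_Y(y)^\alpha f(P_{X|Y=y}).\tag{1}
$$

Let $h_1$ be Shannon entropy, and let $h_\alpha(X)=(1-\sum_xP(x)^\alpha)/(\alpha-1)$ for $\alpha\ne1$. The chain rule reads $h_\alpha(XY)=h_\alpha(X)+X.h_\alpha(Y)$.

Baudot and Bennequin [2] recognized this as a cocycle condition in degree one. They proved that, under a richness hypothesis, entropy spans the first cohomology. Vigneaux [3] extended the theory to general $\alpha$ and to more general families of variables.

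The higher degrees were posed as a problem in [2], with the conjecture that they vanish for binary variables and that polylogarithms give nontrivial classes in general (see also [4]). The conjecture draws on Cathelineau's discovery that entropy is an infinitesimal dilogarithm [5]. Preliminary investigations appear in the theses of Vigneaux [6, Sec. 3.6] and Dubé [7]. Lang, Baudot, Quax, and Forré [8] describe the problem as largely unsolved.

The problem is related to the work of Jiao, Courtade, Venkat, and Weissman [1], who do not consider cohomology. If $\alpha=1$ and $f$ is a Bayes risk, then $f-Y.f$ is their *benefit of side information*. They study how it behaves when two symbols are merged. When a third symbol is available, their constraint collapses to a single functional equation in the merged masses, which forces entropy. With only two symbols there is no such equation, and an infinite-dimensional family survives. A similar dichotomy appears in our answer to the following question.

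**Question 1.** Which information quantities play the role of entropy in degrees $k\ge2$?

## II. Problem Formulation and Main Results

An *information structure* is a set $\mathcal S$ of variables on $\Omega$ such that $\mathbf 1\in\mathcal S$ and, for each $X\in\mathcal S$, the set $\mathcal S_X=\{Y\in\mathcal S:Y\preceq X\}$ is closed under joints.

A *$k$-cochain* assigns a function $f[X_1|\cdots|X_k]\in F_\alpha(X_1\cdots X_k)$ to each $k$-tuple contained in some $\mathcal S_X$. Its coboundary is
$$
\begin{aligned}
\delta f[X_0|\cdots|X_k]={}&X_0.f[X_1|\cdots|X_k]+\sum_{i=1}^k(-1)^if[X_0|\cdots|X_{i-1}X_i|\cdots|X_k]\\
&+(-1)^{k+1}f[X_0|\cdots|X_{k-1}].
\end{aligned}\tag{2}
$$
The cohomology $H^k(\mathcal S;F_\alpha)$ of this complex is the *information cohomology* of [2], [3]. Throughout, all laws are allowed, and measurable means Borel.

Our first result concerns the structure $\Pi_n$ of all variables on a set of $n$ points.

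**Theorem 1.** *Let $n\ge2$, $k\ge0$, and $\alpha>0$.*

1. *If $n\ge k+2$, then $H^k(\Pi_n;F_\alpha)=0$, except when $\alpha=1$ and $k\in\{0,1\}$. In those two cases it is one-dimensional, spanned by the constants and by Shannon entropy, respectively.*
2. *If $n=k+1$, then $H^k(\Pi_n;F_\alpha)$ has the dimension of the continuum.*
3. *If $n\le k$, then $H^k(\Pi_n;F_\alpha)=0$.*

For $k=1$ this is the contrast between $n\ge3$ and $n=2$ that appears in [1]. The binary alphabet is thus the first of a sequence of exceptions, one in each degree. Since restriction of cochains commutes with $\delta$, we also obtain a statement about arbitrary structures.

**Corollary 1.** *Let $k\ge2$, $n\ge k+2$, and let $\mathcal S\subseteq\Pi_n$ be any information structure. Every $k$-cocycle of $\mathcal S$ that extends to a cocycle of $\Pi_n$ is a coboundary.*

The chain rule holds for arbitrary variables. By Corollary 1, every higher cocycle of that generality is trivial, so the polylogarithm conjecture fails for such classes.

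The second family consists of the *simplicial structures*. Let $X_1,\dots,X_m$ be the coordinates on a product of finite sets, each with at least two elements. Let $\Delta$ be a simplicial complex with vertex set $\{1,\dots,m\}$, $m\ge1$, including the empty face. Put $X_J=\prod_{j\in J}X_j$ and $\mathcal S_\Delta=\{X_J:J\in\Delta\}$. Using the action (1), define
$$
e_J=\prod_{j\in J}(\mathbf 1-X_j),\qquad E(J)=e_JF_\alpha(X_J).
$$
For $J\ne\emptyset$, define
$$
I_J=\sum_{\emptyset\ne L\subseteq J}(-1)^{|L|+1}h_\alpha(X_L),\qquad
N_J=E(J)\Big/\Big(\mathbb RI_J+\sum_{j\in J}e_JE(J\setminus j)\Big).
$$
We check in Section III that $I_J\in E(J)$.

The link of a face is $\operatorname{lk}J=\{L:L\cap J=\emptyset,\ L\cup J\in\Delta\}$. Simplicial cohomology has real coefficients, and the reduced groups satisfy $\tilde H^{-1}(\{\emptyset\})=\mathbb R$.

**Theorem 2.** *For every $\Delta$ and every $k\ge1$,*
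$$
H^k(\mathcal S_\Delta;F_1)\cong H^{k-1}(\Delta)\ \oplus\bigoplus_{\emptyset\ne J\in\Delta}\tilde H^{k-|J|-1}(\operatorname{lk}J)\otimes N_J.\tag{3}
$$
*For $\alpha\ne1$, the same formula holds with $\tilde H^{k-1}(\Delta)$ in place of $H^{k-1}(\Delta)$. Each $N_J$ has the dimension of the continuum.*

For $k=1$, formula (3) recovers the count by connected components in [2], [3]. We do not claim a formula for structures outside these two families. For those, Corollary 1 and the criterion in Lemma 2 below still apply.

Section III interprets Theorem 2. Section IV proves both theorems, using four auxiliary lemmas whose proofs are in the appendix.

## III. Higher Mutual Informations: A Topological Viewpoint

For $\alpha=1$, the quantity $I_J$ is the multivariate mutual information of McGill [9] and Hu [10], up to a sign convention. Baudot and Bennequin [2] obtained these quantities as coboundaries, alternately for $\delta$ and for its analogue with trivial action. We now explain how they also produce nontrivial classes.

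By Lemma 1 below, the cohomology of $\mathcal S_\Delta$ is computed by the smaller complex
$$
K^k(\Delta;E)=\bigoplus_{J\in\Delta,\ |J|=k}E(J),\qquad
(df)_J=\sum_{l=0}^{k}(-1)^le_Jf_{J\setminus j_l},\tag{4}
$$
where $J=\{j_0<\dots<j_k\}$ in the second formula. Each term $e_Jf_{J\setminus j}$ equals $f_{J\setminus j}-X_j.f_{J\setminus j}$, a benefit of side information. In degree one, the cocycle condition says that the benefit of $X_i$ for $X_j$ equals the benefit of $X_j$ for $X_i$.

The chain rule gives $X_L.h_\alpha(X_J)=h_\alpha(X_J)-h_\alpha(X_L)$ for $L\subseteq J$. Expanding $e_J$ therefore gives $e_Jh_\alpha(X_J)=I_J$. Since $e_JX_L=0$ when $\emptyset\ne L\subseteq J$, we get
$$
e_Jh_\alpha(X_L)=I_J,\qquad e_JI_L=I_J\qquad(\emptyset\ne L\subseteq J).\tag{5}
$$
Consequently each simplicial $(k-1)$-cocycle $c$ of $\Delta$ yields a $k$-cocycle $J\mapsto c(J)I_J$ of (4). The proof of Theorem 2 shows that these represent the first summand of (3).

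**Corollary 2.** *For $k\ge1$, the space $H^k(\mathcal S_\Delta;F_1)$ is finite-dimensional if and only if $\tilde H^{k-|J|-1}(\operatorname{lk}J)=0$ for every nonempty face $J$. In that case it is isomorphic to $H^{k-1}(\Delta)$, and every class has a representative $J\mapsto c(J)I_J$.*

If $\Delta$ triangulates a closed $r$-dimensional manifold, its links are homology spheres, so the corollary applies for $1\le k\le r$. For example, binary variables on the vertices of a triangulated torus give $H^2\cong\mathbb R^2$, with representatives $c(i,j)I(X_i;X_j)$.

If all $m$ variables are jointly observable, the cohomology vanishes for $2\le k<m$ and is infinite-dimensional for $k=m$. The conjectured vanishing for binary variables thus fails already for two bits.

Formula (3) has the same shape as Hochster's formula for the local cohomology of a Stanley–Reisner ring [11].

## IV. Proof of Main Results

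The proof has two cases, like that of [1]. Given a spare symbol, we reduce the cocycle condition to equations about merging masses, and we solve those equations. Without a spare symbol, we exhibit infinitely many independent classes.

We first allow general coefficients. An *$\mathcal S$-module* $M$ consists of real representations $M(X)$ of the monoids $\mathcal S_X$, together with functorial $\mathcal S_Y$-linear maps $M(Y)\to M(X)$ for $Y\preceq X$. Formula (2) defines $H^k(\mathcal S;M)$, and the cochain complex is an exact functor of $M$.

For $Z\in\mathcal S$ and a monoid homomorphism $\chi:\mathcal S_Z\to(\{0,1\},\cdot)$, let $R_{Z,\chi}$ be the module equal to $\mathbb R$ on $\mathcal S_Z$ and zero elsewhere. Its maps within $\mathcal S_Z$ are identities, and $Y$ acts by $\chi(Y)$.

The next lemma is routine homological algebra, for which we claim no novelty (compare [3], [7]).

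**Lemma 1.**

1. *$H^k(\mathcal S;M)=0$ for $k\ge|\Omega|$.*
2. *$H^k(\mathcal S;R_{Z,\chi})$ is $\mathbb R$ if $k=0$ and $\chi\equiv1$, and is zero otherwise.*
3. *$H^*(\mathcal S_\Delta;M)$ is computed by (4) with $E(J)=e_JM(X_J)$.*

Merging and deleting symbols are both partial maps between alphabets. By a *$\Gamma$-module* we mean a contravariant functor $T$ from finite sets and partial maps to real vector spaces, with $T(\emptyset)=0$.

Every $\Gamma$-module is an $\mathcal S$-module. The maps $T(Y)\to T(X)$ come from the surjections of alphabets, and
$$
Y.f=\sum_{y\in Y}\iota_y^*f,
$$
where $\iota_y$ is the partial identity on the blocks of $X$ contained in $y$. We need two examples.

- Extend functions of a law homogeneously. Then $F_\alpha(A)$ becomes the space of Borel functions on $[0,\infty)^A$ with $f(tp)=t^\alpha f(p)$ for $t>0$. A partial map $\varphi$ acts by $(\varphi^*f)(p)=f(\varphi_*p)$, where $\varphi_*$ sums masses over fibers. This recovers (1).
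- For $d\ge1$, let $T_d(A)=\mathbb R^{A^d}$. Put $(\varphi^*f)(a_1,\dots,a_d)=f(\varphi a_1,\dots,\varphi a_d)$ if all arguments are defined, and zero otherwise.

Write $[r]=\{1,\dots,r\}$. Let $\partial_0,\dots,\partial_{r+1}$ be the following order-preserving partial maps from $[r+1]$ onto $[r]$: the map $\partial_0$ deletes the first symbol, $\partial_{r+1}$ deletes the last, and the other $\partial_i$ merge $i$ with $i+1$. Put $\partial=\sum_i(-1)^i\partial_i$.

The *merging complex* $B(T)$ has $B^r(T)=T([r])$ and differential $\partial^*$. It is the Hochschild complex of $T$. For $F_1$, its degree-two cocycle condition is
$$
f(p,q)+f(p+q,s)=f(q,s)+f(p,q+s).
$$
For symmetric $f$, this is the fundamental equation of information theory, to which the argument of [1] leads.

**Lemma 2.** *Let $D\ge1$. Suppose that $H^k(\mathcal S;T_d)=0$ whenever $k<D$ and $(d,k)\ne(1,0)$. Then, for every $\Gamma$-module $T$ and every $k<D$, the space $H^k(\mathcal S;T)$ is isomorphic to a direct summand of $H^{k+1}(B(T))$.*

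The proof adapts to a fixed sample space the comparison of $\Gamma$-homology with Harrison homology [12]–[14]. It uses the first Eulerian idempotents.

**Lemma** ([15], [16, Secs. 4.5 and 6.4])**.** *There are idempotents $\varepsilon_r$ in the rational group algebras of the symmetric groups such that $\varepsilon_1=1$, $\partial\varepsilon_{r+1}=\varepsilon_r\partial$ as formal combinations of partial maps, and $\varepsilon_r\sum_\sigma\operatorname{sgn}(\sigma)\sigma=0$ for $r\ge2$.*

*Proof of Lemma 2.* The images of the $\varepsilon_r^*$ form a direct summand $B'(T)$ of $B(T)$.

The complex $B(T_d)$ is dual to the reduced chain complex of the $d$-fold smash power of the simplicial circle. That chain complex has homology only in degree $d$. By the Eilenberg–Zilber theorem, the homology is spanned by
$$
\sum_\sigma\operatorname{sgn}(\sigma)\,(\sigma(1),\dots,\sigma(d)).
$$
For $d\ge2$, this cycle is killed by $\varepsilon_d$, so $B'(T_d)$ is acyclic. For $d=1$, the only cohomology of $B'(T_1)$ is $H^1=T_1([1])$. All variables act trivially on $T_1$, so $H^0(\mathcal S;T_1)=T_1([1])$ as well.

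Next, every $\Gamma$-module $T$ embeds in a product of copies of the $T_d$. To see this, take a finite set $C$ and a linear functional $\lambda$ on $T(C)$. Send $f\in T(A)$ to the function $\varphi\mapsto\lambda(\varphi^*f)$ on partial maps from $C$ to $A$. These maps are natural in $A$. They are jointly injective, since we may take $C=A$ and $\varphi=\mathrm{id}$. The target decomposes naturally as
$$
\mathbb R^{(A\sqcup\{*\})^C}=(\mathbb R\oplus T_1(A))^{\otimes C}
=\mathbb R\oplus\bigoplus_{\emptyset\ne C'\subseteq C}T_{|C'|}(A).
$$
The component in $\mathbb R$ is the value at the empty map, which is zero because $T(\emptyset)=0$.

Repeating this construction on cokernels gives an exact sequence $0\to T\to Q^0\to Q^1\to\cdots$ in which each $Q^i$ is such a product. Both the information complex and $B'$ are exact functors that preserve products. Hence
$$
H^k(\mathcal S;Q^i)=H^{k+1}(B'(Q^i))=0\qquad(0<k<D).
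$$
Moreover, $H^0(\mathcal S;Q^i)$ and $H^1(B'(Q^i))$ are the same subspace of $Q^i([1])$, namely the product of the $T_1$ factors. By dimension shifting, for $k<D$ both $H^k(\mathcal S;T)$ and $H^{k+1}(B'(T))$ are the $k$th cohomology of the complex formed by these subspaces. ∎

We now solve the merging equations in every degree.

**Lemma 3.** *The space $H^r(B(F_\alpha))$ is one-dimensional if $\alpha=1$ and $r\in\{1,2\}$, and is zero otherwise.*

We pass to the affine group of the line. The view of entropy as a 2-cocycle of this group appears in [17]. The analytic input is the following combination of published results.

**Lemma** ([18], [19, Thm. A], [20])**.** *Let $G$ be a Lie group diffeomorphic to a Euclidean space, and let $V$ be a finite-dimensional continuous real representation. The cohomology of $G$ with Borel cochains in $V$ equals its continuous cohomology, which equals the Lie algebra cohomology $H^*(\mathfrak g;V)$.*

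*Proof of Lemma 3.* Let $G=\{x\mapsto ax+b:a>0\}$ act on $V=\mathbb R$ by $a^\alpha$.

By cosimplicial normalization, we may restrict $B(F_\alpha)$ to functions that vanish whenever some mass is zero. For such an $f$, put
$$
\phi(x_0,\dots,x_r)=f(x_1-x_0,\dots,x_r-x_{r-1})\qquad(x_0<\dots<x_r),
$$
and extend $\phi$ by alternation. This identifies the normalized complex with the alternating $G$-equivariant Borel functions $\mathbb R^{r+1}\to V$. The differential becomes the alternating sum over omitted arguments.

Let $C^{i,j}$ be the space of equivariant Borel functions $G^{i+1}\times\mathbb R^{j+1}\to V$ that alternate in the real arguments. For $i,j\ge0$ these form a double complex, with two augmentations. The first, $C^{\bullet,-1}$, is the Borel cochain complex of $G$. The second, $C^{-1,\bullet}$, is the complex just described. We check exactness in both directions.

- For fixed $i\ge0$, inserting $g_0(0)$ as the first real argument contracts the augmented complex $C^{i,\bullet}$.
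- For fixed $j\ge1$, cochains vanish on constant tuples $x$. For any other $x$, let $\gamma(x)\in G$ send $0,1$ to $\min x,\max x$. The map $\gamma$ is continuous, symmetric, and equivariant. Inserting $\gamma(x)$ as the first group argument contracts the augmented complex $C^{\bullet,j}$.
- For $j=0$, set $x_0=0$. Then $C^{i,0}$ consists of the Borel functions on $G^{i+1}$ equivariant under dilations, and $C^{-1,0}=0$. Let $t$ be dilation by $2$. Dilations commute, so the prism operator
$$
(s\phi)(g_0,\dots,g_{i-1})=\sum_{l=0}^{i-1}(-1)^l\phi(g_0,\dots,g_l,tg_l,\dots,tg_{i-1})
$$
preserves equivariance. It is a homotopy between the identity and multiplication by $2^\alpha\ne1$. This complex is therefore acyclic.

Both augmentations thus induce isomorphisms onto the total cohomology. By the quoted lemma, $H^r(B(F_\alpha))\cong H^r(\mathfrak g;V)$.

The algebra $\mathfrak g$ has a basis $u,v$ with $[u,v]=v$, acting on $V$ by $\alpha$ and $0$. Its cochain complex is $\mathbb R\to\mathbb R^2\to\mathbb R$, with maps $z\mapsto(\alpha z,0)$ and $(z_1,z_2)\mapsto(\alpha-1)z_2$. The claim follows. ∎

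### A. The case $n\ge k+2$

We verify the hypothesis of Lemma 2 for $\Pi_n$ with $D=n-1$, by reducing it to a statement about graphs.

Take a finite multigraph with a nonempty set of vertices called terminals. In the exterior algebra on its edges, consider the span of the monomials whose edges place all terminals in one component. Multiplication by the sum of all edges makes this span a complex, which we call the *terminal complex*. The following is a homological form of the deletion–contraction argument used in network reliability [21].

**Lemma 4.** *The terminal complex of a connected multigraph with $v$ vertices has no cohomology outside degree $v-1$.*

Fix $d\ge1$. For a partition $X$, let $\Sigma_X$ be the disjoint union of the simplices spanned by its blocks. Let $M^\bullet(X)$ be the cellular cochain complex of $(\Sigma_X)^d$. The cells are tuples $U=(U_1,\dots,U_d)$ of nonempty subsets of $\Omega$, each contained in a block of $X$. Such a cell has dimension $\sum_a(|U_a|-1)$.

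The components of $(\Sigma_X)^d$ are contractible and are indexed by $d$-tuples of blocks. Hence
$$
0\to T_d(X)\to M^0(X)\to M^1(X)\to\cdots\tag{6}
$$
is exact.

For $Y\preceq X$ we have $\Sigma_X\subseteq\Sigma_Y$, so restriction gives maps $M^j(Y)\to M^j(X)$. Let $Y$ act on the coordinate $U$ of $M^j(X)$ by
$$
\chi_U(Y)=\begin{cases}1&\text{if }U_1\cup\dots\cup U_d\text{ lies in one block of }Y,\\0&\text{otherwise.}\end{cases}
$$
This factor is multiplicative in $Y$. It is constant on each component of $(\Sigma_X)^d$, and it agrees with the action on $T_d(X)$. Thus (6) is an exact sequence of $\Pi_n$-modules.

Let $Z(U)$ be the finest partition in which each $U_a$ lies inside a block. Then $U$ is a cell for $X$ exactly when $X\preceq Z(U)$, so
$$
M^j=\bigoplus_{\dim U=j}R_{Z(U),\chi_U}.
$$
By Lemma 1(2), these modules have no higher cohomology. Therefore $H^*(\Pi_n;T_d)$ is the cohomology of $H^0(\Pi_n;M^\bullet)$. This is the subcomplex of $M^\bullet(\mathbf 1)$ spanned by the cells with $\chi_U(Z(U))=1$.

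If $d=1$, every cell qualifies. We get the cochain complex of a simplex, which has cohomology only in degree zero.

If $d\ge2$, view $U$ as the edge set $\{(a,\omega):\omega\in U_a\}$ in the complete bipartite graph on $[d]\sqcup\Omega$. The qualifying cells are exactly the edge sets that connect all vertices of $[d]$. The dimension of a cell is its number of edges minus $d$. Up to signs of basis vectors, we thus have the terminal complex with terminals $[d]$, shifted by $d$. By Lemma 4, its cohomology lies in degree
$$
(n+d-1)-d=n-1.
$$

Lemmas 2 and 3 now show that $H^k(\Pi_n;F_\alpha)=0$ for $k\le n-2$, apart from the two exceptional cases, where the dimension is at most one. For $\alpha=1$, the coboundary vanishes on constants. The constants and entropy therefore give nonzero classes. This proves Theorem 1(1).

### B. The case $n\le k+1$

Theorem 1(3) is Lemma 1(1), so only the top degree remains.

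Let $A$ be an alphabet with $|A|\ge2$, and let $u_a$ be the coordinate vectors of $\mathbb R^A$. Define two subspaces of $F_\alpha(A)$.

- $\mathcal D$ consists of the homogeneous extensions of smooth functions with compact support in the open simplex.
- $\mathcal N$ consists of the functions that, on the open orthant, are finite sums of functions each constant along some direction $u_a$ or $u_a-u_{a'}$ with $a\ne a'$. The summands need not be homogeneous.

**Lemma 5.** $\mathcal D\cap\mathcal N=0$.

Three observations follow from the definitions. A nonconstant variable $Y$ kills $\mathcal D$, since conditioning moves every law to the boundary. It maps $F_\alpha(A)$ into $\mathcal N$, since each term of $Y.f$ omits a coordinate. Finally, $F_\alpha(Y)\subseteq\mathcal N$ whenever $Y$ merges two symbols of $A$.

Take $A=\Omega$. Let $\chi_0(Y)$ be $1$ for $Y=\mathbf 1$ and $0$ otherwise. Let $O_X$ be the module equal to $\mathbb R$ at $X$ and zero elsewhere, with action $\chi_0$. Write $O$ for this module at the partition into points. The observations give module maps
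$$
O\otimes\mathcal D\to F_\alpha\to O\otimes\big(F_\alpha(\Omega)/\mathcal N\big).
$$
Their composite is split injective by Lemma 5. Hence
$$
H^k(\Pi_n;O)\otimes\mathcal D\hookrightarrow H^k(\Pi_n;F_\alpha).\tag{7}
$$
The right side is finite-dimensional for $k\ne n-1$, so $H^k(\Pi_n;O)=0$ in those degrees.

Let $\mu(X)$ be the Euler characteristic of $H^*(\Pi_n;O_X)$, which is defined by Lemma 1(1). The module $R_{Z,\chi_0}$ has one composition factor $O_X$ for each $X\preceq Z$. By Lemma 1(2), the sum $\sum_{X\preceq Z}\mu(X)$ is $1$ for $Z=\mathbf 1$ and $0$ otherwise.

Thus $\mu$ is the Möbius function of the partition lattice, whose value between the two extreme partitions is $(-1)^{n-1}(n-1)!$. It follows that $\dim H^{n-1}(\Pi_n;O)=(n-1)!$.

The space $\mathcal D$ has the dimension of the continuum, and there are only continuum many Borel cochains. Theorem 1(2) now follows from (7). ∎

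### C. The simplicial case

A *system* on $\Delta$ is a covariant functor from the faces, ordered by inclusion, to vector spaces. Our $E$ is a system, with maps $f\mapsto e_Jf$. Formula (4), with the structure maps in place of $e_J$, defines $K(\Delta;E')$ and its cohomology $H^*(\Delta;E')$ for every system $E'$.

For a vector space $N$, let $N\langle J\rangle$ be the system equal to $N$ on faces containing $J$, with identity maps, and zero elsewhere. Morphisms $N\langle J\rangle\to E'$ correspond to linear maps $N\to E'(J)$, so this system is projective. Its complex is the augmented cochain complex of the link, shifted and tensored with $N$. Hence
$$
H^k(\Delta;N\langle J\rangle)\cong\tilde H^{k-|J|-1}(\operatorname{lk}J)\otimes N.\tag{8}
$$
Write $2^J$ for the complex of all subsets of $J$.

**Lemma 6.** *Suppose that $H^k(2^J;E')=0$ for all $J\in\Delta$ and $k<|J|$. Then $E'\cong\bigoplus_{J\in\Delta}N'_J\langle J\rangle$, where $N'_J$ is the quotient of $E'(J)$ by the images of the $E'(J\setminus j)$.*

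Fix a nonempty face $J$, and let $A_j$ be the alphabet of $X_j$. For $L\subseteq J$ we have $T_d(X_L)=\bigotimes_{j\in L}\mathbb R^{A_j^d}$. The variable $X_j$ multiplies the $j$th factor by the indicator of the diagonal.

With coefficients $T_d$, the complex (4) on $2^J$ is therefore the tensor product, over $j\in J$, of the two-term complexes
$$
\mathbb R\longrightarrow\{\text{functions on }A_j^d\text{ vanishing on the diagonal}\}.
$$
The map sends $1$ to the indicator of the complement of the diagonal. For $d=1$ the target is zero, and the product has cohomology only in degree $0$. For $d\ge2$ the map is injective, and the product has cohomology only in degree $|J|$.

Lemma 2 thus applies to $\mathcal S_{2^J}$ with $D=|J|$. Together with Lemmas 1(3) and 3, it gives, for $k<|J|$,
$$
\dim H^k(2^J;E)\le\begin{cases}1&\text{if }\alpha=1\text{ and }k\in\{0,1\},\\0&\text{otherwise.}\end{cases}\tag{9}
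$$

Suppose first that $\alpha\ne1$. Then Lemma 6 applies to $E$. By (5), $e_J1=(\alpha-1)I_J$ for $J\ne\emptyset$. So $N'_\emptyset=\mathbb R$, the summand it generates is spanned by $I_J$ at each nonempty face, and $N'_J=N_J$ for $J\neq\emptyset$. Formula (8) gives the result.

Now let $\alpha=1$, so that $e_J1=0$ for $J\ne\emptyset$. By (5), the spaces $W(\emptyset)=\mathbb R$ and $W(J)=\mathbb RI_J$ form a subsystem of $E$. Each $I_J$ is nonzero, since it equals $\log2$ when the variables are copies of one fair bit. Hence
$$
H^0(\Delta;W)=\mathbb R,\qquad H^k(\Delta;W)=H^{k-1}(\Delta)\quad(k\ge1).\tag{10}
$$

On a simplex $2^J$ with $J\ne\emptyset$, the cohomology of $W$ is $\mathbb R$ in degrees $0$ and $1$ and zero otherwise. It injects into the cohomology of $E$, because the differential out of degree $0$ vanishes. By (9), this injection is an isomorphism below degree $|J|$.

The long exact sequence now shows that $E/W$ satisfies the hypothesis of Lemma 6. It is therefore projective, and
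$$
E\cong W\oplus\bigoplus_{\emptyset\ne J\in\Delta}N_J\langle J\rangle.
$$
Equations (8) and (10) give (3).

It remains to find the dimension of $N_J$, for any $\alpha$. Apply Lemma 5 to the alphabet of $X_J$. The operator $e_J$ fixes $\mathcal D$ and is the identity modulo $\mathcal N$. Hence $\mathcal D\subseteq E(J)$ and $e_JE(J\setminus j)\subseteq\mathcal N$.

The homogeneous extension of $h_\alpha(X_J)$ is a function of the total mass plus functions of single coordinates. It therefore lies in $\mathcal N$, and so does $I_J=e_Jh_\alpha(X_J)$. Thus $\mathcal D$ injects into $N_J$, which has the dimension of the continuum. This completes the proof of Theorem 2. ∎

## Appendix: Proof of Lemmas

### A. Proof of Lemma 1

The monoid algebra $\mathbb R[\mathcal S_X]$ is commutative and spanned by finitely many idempotents. It is therefore a product of copies of $\mathbb R$, and in particular semisimple.

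For a representation $V$ of $\mathcal S_X$, define
$$
P_{X,V}(Y)=\mathbb R[\mathcal S_Y]\otimes_{\mathbb R[\mathcal S_X]}V\qquad(X\preceq Y),
$$
and zero otherwise. Then $\operatorname{Hom}(P_{X,V},M)=\operatorname{Hom}_{\mathcal S_X}(V,M(X))$, so $P_{X,V}$ is projective.

The bar resolutions of the monoids $\mathcal S_Y$ assemble into a resolution of the constant trivial module $\mathbb R$. Its $k$th term has one summand $P_{X,\mathbb R[\mathcal S_X]}$ for each $k$-tuple with joint $X$. Applying $\operatorname{Hom}(-,M)$ gives (2). Thus $H^k(\mathcal S;M)=\operatorname{Ext}^k(\mathbb R,M)$, as in [3], and any projective resolution may be used.

*Part 1.* Suppose a module $N$ vanishes on partitions with fewer than $b$ blocks. The natural surjection $\bigoplus_XP_{X,N(X)}\to N$ is bijective on partitions with at most $b$ blocks. Its kernel therefore vanishes on those with fewer than $b+1$ blocks. Starting from $N=\mathbb R$ and $b=1$, we obtain a projective resolution of length at most $|\Omega|-1$.

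*Part 2.* The cochain complex of $R_{Z,\chi}$ is the bar complex computing $\operatorname{Ext}^*_{\mathbb R[\mathcal S_Z]}(\mathbb R,\chi)$. The claim follows from semisimplicity.

*Part 3.* For $J\in\Delta$, put $P_J(X_L)=e_J\mathbb R[\mathcal S_{X_L}]$ if $J\subseteq L$, and zero otherwise. This is one of the projectives above, and $\operatorname{Hom}(P_J,M)=e_JM(X_J)$.

The inclusions $P_J\subseteq P_{J\setminus j}$, with alternating signs, form a complex. Its value at $X_L$ is the tensor product, over $j\in L$, of the inclusions
$$
\mathbb R(\mathbf 1-X_j)\hookrightarrow\mathbb R\mathbf 1\oplus\mathbb RX_j.
$$
Each inclusion has the trivial representation as cokernel, so the complex resolves $\mathbb R$. Applying $\operatorname{Hom}(-,M)$ gives (4). ∎

### B. Proof of Lemma 4

We use induction on the number of edges. If there are none, then $v=1$ and the complex is $\mathbb R$ in degree zero. Otherwise, choose an edge $e$.

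Suppose $e$ is a loop, or a bridge with all terminals on one side. Then $e$ never affects whether the terminals are connected. The complex has the acyclic tensor factor $\mathbb R\to\mathbb Re$, so it is acyclic.

In the remaining cases, the monomials containing $e$ form a subcomplex. It is the terminal complex of the graph with $e$ contracted, shifted up by one. By induction, its cohomology lies in degree $(v-2)+1$.

The quotient is the terminal complex of the graph with $e$ deleted. If $e$ is a bridge, it separates two terminals, and the quotient is zero. If not, the graph stays connected, and by induction the quotient has cohomology only in degree $v-1$. The long exact sequence finishes the proof. ∎

### C. Proof of Lemma 5

Let $w_1,\dots,w_s$ list the directions $u_a$ and $u_a-u_{a'}$, and let $f\in\mathcal D\cap\mathcal N$. Fix a point of the open orthant. For small $t$, the iterated difference with steps $tw_1,\dots,tw_s$ is defined at that point and kills every summand of $f$. Since $f$ itself is smooth, dividing by $t^s$ and letting $t\to0$ gives
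$$
\nabla_{w_1}\cdots\nabla_{w_s}f=0
$$
on the open orthant.

Every derivative $g$ of $f$, including $f$ itself, vanishes near each nonzero boundary point of the orthant. Because $|A|\ge2$, each line in a direction $w_i$ through the open orthant reaches such a point. So $\nabla_{w_i}g=0$ implies $g=0$. Removing the derivatives one at a time gives $f=0$. ∎

### D. Proof of Lemma 6

Choose linear sections $N'_J\to E'(J)$. They define a morphism
$$
E''=\bigoplus_{J\in\Delta}N'_J\langle J\rangle\longrightarrow E',
$$
which is surjective by induction on the size of a face. Let $Q$ be its kernel.

Suppose $J$ is a minimal face with $Q(J)\ne0$. Then $H^{|J|}(2^J;Q)=Q(J)$, and we have an exact sequence
$$
H^{|J|-1}(2^J;E')\to Q(J)\to H^{|J|}(2^J;E'')\to H^{|J|}(2^J;E').
$$
The first term vanishes by hypothesis, and the last map is the identity of $N'_J$. Hence $Q(J)=0$, a contradiction. ∎
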